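\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EXT}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title{Orbital degeneracy loci and adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti, Filippini, Manivel and Tanturri proved that an orbital degeneracy
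locus of the expected codimension, modelled on a Gorenstein cone, is
Gorenstein, and that its dualizing sheaf extends to a line bundle on the
ambient variety. We give a short proof which does not use the syzygies of the
cone. The locus is the zero scheme of a regular section on the associated
bundle of cones, and the theorem is the adjunction formula for that section.
The same section gives their theorem on locally free resolutions, with no
appeal to generic perfection.
\end{abstract}

\section{Introduction}

Orbital degeneracy loci were defined by Benedetti, Filippini, Manivel and
Tanturri in \cite{BFMT1}. One starts from a representation $V$ of an algebraic
group $G$ and a closed $G$-stable subvariety $Y\subset V$. A principal
$G$-bundle $\cE$ on a smooth variety $X$ turns them into a vector bundle
$\cE_V$ and a subfibration $\cE_Y\subset\cE_V$, and a section $s$ of $\cE_V$
then determines the locus $D_Y(s)=s^{-1}(\cE_Y)$. Zero loci, determinantal loci
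and Pfaffian loci all arise in this way.

To recognize Fano or Calabi--Yau varieties among these loci, one needs a
formula for the canonical bundle. In \cite{BFMT1} such a formula is found on a
desingularization, when $Y$ has a crepant Kempf collapsing. The main theorem of
the sequel \cite[Theorem 2.11]{BFMT2} covers every Gorenstein cone $Y$: if
$D_Y(s)$ has the expected codimension, then it is Gorenstein and its dualizing
sheaf extends to a line bundle on $X$. The proof given there takes an
equivariant minimal free resolution of the coordinate ring of $Y$, transports
it to $X$, shows by the Generic Perfection Theorem of Eagon and Northcott
\cite{EN} that it stays exact \cite[Theorem 2.5]{BFMT2}, and concludes from the
self-duality of Gorenstein resolutions.

Our aim is to prove the theorem without any of these steps. The idea is to
embed $D_Y(s)$ in $\cE_Y$ rather than in $X$. In $X$, its equations are as
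complicated as those of $Y$. In $\cE_Y$, whose points are pairs $(x,y)$, it is
defined by
\[
y-s(x)=0.
\]
These are $\dim V$ equations, and the hypothesis says that they lower the
dimension by $\dim V$. So $D_Y(s)$ is a local complete intersection in the
Gorenstein scheme $\cE_Y$, and adjunction applies. What is left is to see that
the dualizing sheaf of $\cE_Y$ comes from $X$, and this follows from Nakayama's
lemma.

The ingredients have all been used before. The equations of a graph occur as a
regular sequence in Reid's regular pullbacks of affine key varieties, see
\cite[\S 2.1]{BKZ}; there the canonical sheaf is read from the pulled-back
resolution. Gruson, Sam and Weyman \cite{GSW} also study degeneracy loci by
pulling back resolutions. The closest general statement that we know is a lemma
of Brion \cite[Lemma 1]{Brion}, adapted from Fulton and Pragacz
\cite[p.~108]{FP}, on proper intersections of Cohen--Macaulay subschemes.
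Applied to $\cE_Y$ and $s(X)$, it yields formula \eqref{adjD} below. Its proof
passes to the diagonal, establishes a vanishing of Tor sheaves, and dualizes
the tensor product of two resolutions of minimal length. Finally, it is
standard that a group acts by a character on the generator of the canonical
module of a Gorenstein cone, see for instance \cite[\S 3]{HS}. Our contribution
is the observation that the equations of the graph form a global section on
$\cE_Y$ which already determines the dualizing sheaf, so that no resolution of
the ideal of $Y$ has to be pulled back or dualized.

In Section \ref{secZero} we describe an orbital degeneracy locus as a zero
locus (Lemma \ref{zero}). We deduce from this description, independently of
each other, the resolution theorem (Theorem \ref{resolution}) and the main
theorem (Theorem \ref{main}). Section \ref{secCones} concerns the assumption
that $Y$ is a cone, which is implicit in \cite[Theorem 2.11]{BFMT2}. We show
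that it cannot simply be dropped and, for connected groups, we give the exact
condition that replaces it.

\section{Orbital degeneracy loci as zero loci}
\label{secZero}

This section contains the proofs of both theorems. Schemes are separated and of
finite type over $\CC$, varieties are irreducible, and points are closed. As in
\cite{BFMT2}, we abbreviate orbital degeneracy locus to ODL.

\subsection{A reminder on Cohen--Macaulay schemes}

We will use the following textbook facts.

\begin{enumerate}[label=(\Alph*),leftmargin=5ex]
\item\label{A} Let $R$ be a Cohen--Macaulay local ring, and let
$f_1,\dots,f_n$ be elements of its maximal ideal such that
$\dim R/(f_1,\dots,f_n)\le\dim R-n$. Then equality holds, the $f_i$ form a
regular sequence, and the quotient is Cohen--Macaulay. It is Gorenstein if $R$
is. See \cite[Theorems 2.1.2 and 2.1.3, Proposition 3.1.19]{BH}.

\item\label{B} Let $W\to W'$ be flat and surjective with Gorenstein fibers, for
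instance smooth and surjective. Then $W$ is Cohen--Macaulay (respectively,
Gorenstein) if and only if $W'$ is. See
\cite[Corollary to Theorem 23.3, Theorem 23.4]{Matsumura}.

\item\label{C} An equidimensional Cohen--Macaulay scheme $W$ has a dualizing
sheaf $\omega_W$. It is invertible if and only if $W$ is Gorenstein, and it is
the canonical bundle $K_W$ if $W$ is smooth. If $T\subset W$ is a closed
Cohen--Macaulay subscheme of pure codimension $r$, then
$\omega_T\simeq\EXT^r_{\cO_W}(\cO_T,\omega_W)$. See
\cite[Chapters V--VII]{RD}, and \cite[Theorem 3.3.7]{BH} for the local
statement.
\end{enumerate}

A section $\sigma$ of a vector bundle $\cN$ of rank $r$ on $W$ is
\emph{regular} if, at each of its zeros, its components in a local frame form a
regular sequence. Suppose that $T$ in \ref{C} is the zero scheme of such a
section. The Koszul complex of $\sigma$ resolves $\cO_T$
\cite[Corollary 1.6.14]{BH}, so $\omega_T$ is the cokernel of the map
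$\omega_W\otimes\wedge^{r-1}\cN\to\omega_W\otimes\wedge^r\cN$ given by the
wedge product with $\sigma$. This is the adjunction formula
\begin{equation}
\label{adj}
\omega_T\simeq(\omega_W\otimes\det\cN)_{|T}.
\end{equation}

\subsection{ODL and their equations}

Let $G$ be an algebraic group, $V$ a representation of dimension $n$, and
$Y\subset V$ a closed $G$-stable subvariety of codimension $c$. We write
$A=\Sym V^*$ and $B=A/I_Y$ for the coordinate rings of $V$ and $Y$.

Let $\cE$ be a principal $G$-bundle on a smooth variety $X$. We put
\[
E=\cE_V=(\cE\times V)/G,\qquad Z=\cE_Y=(\cE\times Y)/G,
\]
and denote by $\pi:E\to X$ the projection. The closed subscheme $Z\subset E$
has pure dimension $\dim X+n-c$. The two maps
\[
E\xleftarrow{\ q\ }\cE\times V\xrightarrow{\ p\ }V
\]
are smooth and surjective, and $q^{-1}(Z)=\cE\times Y=p^{-1}(Y)$. By \ref{B},
if $Y$ is Cohen--Macaulay or Gorenstein, then so is $Z$.

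If $M$ is a finitely generated $G$-equivariant $A$-module, the equivariant
sheaf $p^*M$ descends along the principal bundle $q$. We denote the resulting
sheaf on $E$ by $\cE_M$; it is characterized by an equivariant isomorphism
$q^*\cE_M\simeq p^*M$. For example $\cE_A=\cO_E$ and $\cE_B=\cO_Z$. If $U$ is a
representation of $G$, with associated vector bundle $\cE_U$ on $X$, then
$\cE_{U\otimes M}=\pi^*\cE_U\otimes\cE_M$.

\begin{definition}[\cite{BFMT1}]
The ODL of a section $s:X\to E$ is the scheme-theoretic preimage
$D=D_Y(s)=s^{-1}(Z)$. It has the \emph{expected codimension} if it is empty or
of dimension $\dim X-c$.
\end{definition}

Let $\tau$ be the tautological section of the vector bundle $\pi^*E$ on $E$,
and set
\[
\sigma=\tau-\pi^*s.
\]
In a local frame of $E$, with fiber coordinates $t_1,\dots,t_n$, the components
of $\sigma$ are $f_i=t_i-s_i$. They form a regular sequence and generate the
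ideal of $s(X)$. Hence $s$ identifies $D$ with the scheme $Z\cap s(X)$, which
is the zero scheme of $\sigma_{|Z}$.

\begin{lemma}
\label{zero}
Suppose that $Y$ is Cohen--Macaulay and that $D$ has the expected codimension.
Then $\sigma_{|Z}$ is regular, and $D$ is Cohen--Macaulay of pure codimension
$n$ in $Z$. If $Y$ is Gorenstein, so is $D$.
\end{lemma}

\begin{proof}
Let $x\in D$. The ring $\cO_{Z,s(x)}$ is Cohen--Macaulay of dimension
$\dim X+n-c$, and it is Gorenstein if $Y$ is. Its quotient by
$(f_1,\dots,f_n)$ is $\cO_{D,x}$, of dimension at most $\dim X-c$. Now apply
\ref{A}.
\end{proof}

\subsection{Pulling back free resolutions}

The next statement contains \cite[Theorem 2.5]{BFMT2}, where $F_\bullet$ is
also required to be graded and of minimal length. It will not be used in the
rest of the paper.

\begin{theorem}
\label{resolution}
Suppose that $B$ is Cohen--Macaulay and that $D$ has the expected codimension.
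Let $F_\bullet$ be a $G$-equivariant resolution of $B$ by finitely generated
free $A$-modules. Then $\cE_{F_\bullet}$ is a locally free resolution of
$\cO_Z$ on $E$, and $s^*\cE_{F_\bullet}$ is a locally free resolution of
$\cO_D$ on $X$. Moreover $D$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
The first assertion holds because $p$ is flat and $q$ is faithfully flat, and
the last one is part of Lemma \ref{zero}.

Fix $x\in X$, and let $C$ be the stalk at $s(x)$ of the exact complex
$\cE_{F_\bullet}\to\cO_Z\to0$. Its terms are free $\cO_{E,s(x)}$-modules,
except for $\cO_{Z,s(x)}$, which is zero if $x\notin D$. Since $\sigma$ and
$\sigma_{|Z}$ are regular, the sequence $f_1,\dots,f_n$ is regular on every
non-zero term. Writing $C^{(j)}=C/(f_1,\dots,f_j)C$, we get short exact
sequences of complexes
\[
0\longrightarrow C^{(j-1)}\xrightarrow{\ f_j\ }C^{(j-1)}
\longrightarrow C^{(j)}\longrightarrow0\qquad(1\le j\le n).
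\]
By the long exact homology sequence and induction, every $C^{(j)}$ is exact.
But $C^{(n)}$ is the stalk at $x$ of $s^*\cE_{F_\bullet}\to\cO_D\to0$.
\end{proof}

\subsection{The canonical bundle by adjunction}

Consider the finitely generated $G$-equivariant $B$-module
\[
\Omega=\Ext^c_A(B,A).
\]
When $Y$ is a cone, that is, when $I_Y$ is homogeneous, $\Omega$ is graded and
$G$ preserves each graded piece. We can now prove
\cite[Theorem 2.11]{BFMT2}, with an explicit line bundle.

\begin{theorem}
\label{main}
Suppose that $B$ is Gorenstein and that $D=D_Y(s)$ has the expected
codimension. Then $D$ is Gorenstein. If $Y$ is a cone, the lowest non-zero
graded piece $\Lambda$ of $\Omega$ is a one-dimensional representation of $G$,
and
\[
\omega_D\simeq(K_X\otimes\cE_\Lambda)_{|D}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{zero}, $D$ is Gorenstein, and it is the zero scheme in $Z$ of a
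regular section of $\pi^*E$. Regarding $\omega_Z$ as a sheaf on $E$, we obtain
from \eqref{adj}
\begin{equation}
\label{adjD}
\omega_D\simeq s^*\omega_Z\otimes\det E.
\end{equation}
Since $\EXT$ commutes with flat pull-back, there are canonical, hence
equivariant, isomorphisms
\[
q^*\EXT^c(\cO_Z,\cO_E)\simeq
\EXT^c(\cO_{\cE\times Y},\cO_{\cE\times V})\simeq p^*\Omega.
\]
So $\EXT^c(\cO_Z,\cO_E)\simeq\cE_\Omega$, and
$\omega_Z\simeq\cE_\Omega\otimes K_E$ by \ref{C}. As
$K_E=\pi^*(K_X\otimes\det E^*)$, the determinants in \eqref{adjD} cancel:
\begin{equation}
\label{general}
\omega_D\simeq K_X\otimes s^*\cE_\Omega.
\end{equation}

By \ref{C} applied to $Y\subset V$, the $B$-module $\Omega$ is isomorphic to
$\omega_Y$, hence invertible. Suppose that $Y$ is a cone. The fiber of $\Omega$
at the vertex has dimension one, so by the graded Nakayama lemma $\Omega$ is
generated by one homogeneous element $\eta$. Being invertible, it is free on
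$\eta$. Thus $\Lambda=\CC\eta$, and multiplication is an equivariant
isomorphism $\Lambda\otimes B\simeq\Omega$. Therefore
$\cE_\Omega\simeq\pi^*\cE_\Lambda\otimes\cO_Z$ and
$s^*\cE_\Omega\simeq\cE_\Lambda\otimes\cO_D$. Substituting this in
\eqref{general} ends the proof.
\end{proof}

\begin{remark}
In \cite[Proposition 2.14]{BFMT2} the line bundle is expressed through the last
term $F_c=V_\lambda\otimes A(-N)$ of an equivariant minimal free resolution of
$B$. The two expressions agree. Indeed, $\Omega$ is the cokernel of
$F_{c-1}^*\to F_c^*$, and by minimality this map vanishes at the origin. Taking
fibers there gives $\Lambda\simeq V_\lambda^*$, so that
\[
\omega_D\simeq(K_X\otimes\cE_{V_\lambda}^*)_{|D}.
\]
\end{remark}

\begin{remark}
The group $G$ need not be connected or reductive, $X$ need not be projective,
and $D$ need not be reduced. Formula \eqref{general} holds, with the same
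proof, whenever $Y$ is Cohen--Macaulay. One may also let $X$ be any Gorenstein
variety, writing $\omega_X$ for $K_X$: then \ref{B} still applies to $p$, and
$\omega_E=\pi^*(\omega_X\otimes\det E^*)$ is still a line bundle.
\end{remark}

\begin{example}
Let $G=GL_e$ and $V=\wedge^k\CC^e$ with $2\le k\le e-2$, so that
$n=\binom{e}{k}$. Let $Y$ be the cone over $\Gr(k,e)$, which is Gorenstein
\cite[(7.3.6)]{Weyman}. If $\Lambda$ lies in degree $-N$, then
$\Omega\simeq B(N)$, and \ref{C} applied in $\PP(V)$ gives
$K_{\Gr(k,e)}=\cO(N-n)$. Hence $N=n-e$. A scalar matrix $t\in GL_e$ acts on $V$
by $t^k$, and therefore on $\Lambda$ by $t^{kN}$. So $\Lambda$ is the
$(kN/e)$-th power of the determinant. If $\cE$ is the frame bundle of a vector
bundle $H$ of rank $e$, an ODL of the expected codimension has
\[
\omega_D\simeq\Bigl(K_X\otimes(\det H)^{\binom{e-1}{k-1}-k}\Bigr)_{|D}.
\]
This is the formula of \cite[\S 3.4]{BFMT2}, where $N$ is deduced from the
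index of the Grassmannian in the same way.
\end{example}

\section{Gorenstein subvarieties which are not cones}
\label{secCones}

The statement of \cite[Theorem 2.11]{BFMT2} does not mention cones, but its
proof uses a graded resolution of $B$, and all its applications in that paper
are to cones. Some assumption of this kind is necessary.

\begin{example}
\label{counter}
Let $\Gamma$ be a smooth projective curve of genus two, and $P\in\Gamma$ a
point which is not a Weierstrass point. Embed the affine curve
$Y=\Gamma\setminus\{P\}$ as a closed subvariety of a vector space $V$, and let
$G$ be trivial. The line bundle $\omega_Y$ is not trivial, since a one-form
without zeros on $Y$ would have divisor $2P$ on $\Gamma$.

Take $X=V$, the trivial principal bundle, and the section $s(v)=(v,v)$. Then
$D_Y(s)=Y$ is smooth of the expected codimension. Every line bundle on $X$ is
trivial, so none of them restricts to $\omega_Y$.
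\end{example}

For a connected group, the non-triviality of $\omega_Y$ is the only
obstruction. To see this we use Rosenlicht's lemma
\cite[Proposition 1.1]{KKV}: an invertible regular function on a product of two
irreducible varieties is a product of invertible regular functions on the
factors.

\begin{proposition}
Let $G$ be connected, and let $Y\subset V$ be a closed $G$-stable Gorenstein
subvariety. The following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the line bundle $\omega_Y$ is trivial;
\item for all $X$, $\cE$ and $s$ such that $D_Y(s)$ has the expected
codimension, $\omega_{D_Y(s)}$ extends to a line bundle on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choosing $X$, $\cE$ and $s$ as in Example \ref{counter} shows that (ii) implies
(i). Conversely, let $\eta$ be a free generator of $\Omega\simeq\omega_Y$. Then
$g\eta=u(g,\cdot)\,\eta$ for an invertible regular function $u$ on $G\times Y$.
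By Rosenlicht's lemma $u(g,y)=\chi(g)v(y)$, and $v$ is constant because
$u(1,\cdot)=1$. So the line $\Lambda=\CC\eta$ is $G$-stable, and
$\Omega\simeq\Lambda\otimes B$ equivariantly. Formula \eqref{general} again
gives $\omega_D\simeq(K_X\otimes\cE_\Lambda)_{|D}$.
\end{proof}

\end{document}
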